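\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[Teichm\"uller spaces of noncompact surfaces with boundary]{On parameterizations of Teichm\"uller spaces of noncompact surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Guo showed that the $\psi_\lambda$ edge invariant maps the Teichm\"uller space of a compact ideally triangulated surface onto a convex polytope. We remove the compactness hypothesis. For every ideal triangulation and every real $\lambda$, each function satisfying the natural extension of their inequalities is the invariant of a complete metric. On metrics whose edge lengths are bounded above, the invariant is a global coordinate with an explicit convex image. We also show that on the space of all complete metrics both injectivity and convexity can fail, for every $\lambda$.
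\end{abstract}

\maketitle

\section{Introduction}

Suppose $S$ is a connected surface with an \emph{ideal triangulation} $T$. By this we mean that $S$ is made from finitely or countably many hexagons. Each hexagon has three alternate edges called its \emph{sides}, and all sides are glued in pairs. The glued sides form the set $E$ of \emph{edges}. The other three edges of each hexagon lie in $\partial S$ and are called \emph{A-arcs}. A hyperbolic right-angled hexagon is determined by the lengths of its three sides, and these are arbitrary \cite{bu}. Hence a function $l:E\to\R_{>0}$ defines a hyperbolic metric with geodesic boundary on $S$, and we call $l$ a \emph{metric}. If $S$ is compact, these metrics form the Teichm\"uller space $T(S)$. If $S$ is not compact, a metric need not be complete.

For compact surfaces, Luo \cite{boundary,rigidity} introduced a family $\psi_\lambda$ of coordinates on $T(S)$, and their images were found by Luo and by Guo \cite{guo}. They were used for cell decompositions by Mondello \cite{mo} and Guo--Luo \cite{gl}, and Yang \cite{ya} studied their analogue for decorated cusped surfaces. For surfaces of infinite type there are Fenchel--Nielsen coordinates on upper-bounded pants decompositions \cite{al} and coordinates on bounded ideal triangulations with punctures \cite{ws}. Existence and rigidity for infinite circle patterns are studied, for instance, in \cite{gyz}. We know of no earlier result on $\psi_\lambda$ for infinite triangulations. The purpose of this paper is to extend the theorem of Luo and Guo to all ideal triangulations.

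We first recall the invariant. Let a right-angled hexagon have sides of lengths $l_1,l_2,l_3$ and opposite A-arcs of lengths $\theta_1,\theta_2,\theta_3$. The \emph{r-coordinate} of the $i$-th side is $r_i=(\theta_j+\theta_k-\theta_i)/2$, where $\{i,j,k\}=\{1,2,3\}$. Thus $\theta_k=r_i+r_j$. Fix $\lambda\in\R$ and put
$$F(t)=\int_0^t\cosh^\lambda(u)\,du,\qquad M=F(\infty).$$
The function $F$ is odd and increasing, and $M$ is finite exactly when $\lambda<0$. If the two sides forming an edge $e$ have r-coordinates $r$ and $r'$, then
$$\psi_\lambda(e)=F(r)+F(r').$$
The map $\Psi_\lambda:\R_{>0}^E\to\R^E$ sends a metric to this invariant.

An \emph{edge path} $(H_0,e_1,H_1,\dots,e_n,H_n)$, $n\ge1$, passes from the hexagon $H_{i-1}$ to $H_i$ across the edge $e_i$, and never leaves a hexagon by the side through which it has just entered. An \emph{edge cycle} is a closed edge path with the same property at its base hexagon. Either is \emph{fundamental} if it uses no edge more than twice. An \emph{edge ray} is an infinite edge path $(H_0,e_1,H_1,e_2,\dots)$. It may repeat edges.

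\begin{theorem}[Luo \cite{rigidity}, Guo \cite{guo}]\label{old}
If $S$ is compact, then $\Psi_\lambda$ is a smooth embedding. Its image consists of those $z\in\R^E$ such that $z(e)<2M$ for each edge, $\sum z(e_i)>-2M$ for each fundamental edge path, and $\sum z(e_i)>0$ for each fundamental edge cycle.
\end{theorem}

The embedding and the image for $\lambda\ge0$ are due to Luo, and the image for $\lambda<0$ is due to Guo.

Define the \emph{$\lambda$-length} of the A-arc joining the $i$-th and $j$-th sides of a hexagon to be $F(r_i)+F(r_j)$. It is positive, and for $\lambda=0$ it is the length. An edge ray passes one A-arc in each $H_i$, $i\geq1$, namely the one joining $e_i$ and $e_{i+1}$. We call a metric \emph{admissible} if the A-arcs passed by each edge ray have infinite total $\lambda$-length, and $F(r)$ is bounded below over all sides. The second condition is automatic for $\lambda<0$. On a compact surface all metrics are admissible. Our main result is the following.

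\begin{theorem}\label{main}
For any ideally triangulated surface $(S,T)$ and any $\lambda\in\R$, the image under $\Psi_\lambda$ of the set of admissible metrics is the convex set $Q_\lambda$ of points $z\in\R^E$ satisfying

1. $z(e)<2M$ for each edge $e$;

2. the sums $\sum_{i=1}^nz(e_i)$ over edge paths are greater than $-2M$ and are bounded below;

3. $\sum_{i=1}^\infty z(e_i)=+\infty$ for each edge ray.

Admissible metrics are complete. Conversely, a metric with invariant in $Q_\lambda$ is admissible if it is complete or if $\lambda<0$.
\end{theorem}

To obtain coordinates we make the inequalities uniform. Let $P_\lambda\subset Q_\lambda$ be the convex set of all $z$ which satisfy condition 1 and for which there are $\varepsilon,R\in(0,\infty)$ with
\begin{equation}\label{unif}
\sum_{i=1}^nz(e_i)\ge\varepsilon n-2F(R)\quad\text{for every edge path.}
\end{equation}
A metric is \emph{upper-bounded} if $\sup l<\infty$. No lower bound on the lengths is required.

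\begin{theorem}\label{coord}
The following hold for any $(S,T)$ and any $\lambda\in\R$.

(1) $\Psi_\lambda$ is a bijection from the set of upper-bounded metrics onto $P_\lambda$.

(2) Suppose the invariant of $l$ satisfies \eqref{unif}, and either $l$ is complete or $\lambda<0$. Then $\sup l\le L$, where $L$ depends only on $\lambda,\varepsilon,R$. Hence each point of $P_\lambda$ is the invariant of exactly one complete metric, and of exactly one metric if $\lambda<0$.

(3) Put $x=\log\sinh(l/2)$ and $y=F^{-1}(\psi_\lambda/2)$. If $x_0:E\to\R$ is bounded above, then $x\mapsto y$ is a smooth diffeomorphism from $x_0+\ell^\infty(E)$ onto the open subset $\{y: 2F(y)\in P_\lambda\}$ of $-x_0+\ell^\infty(E)$. The norms of its derivative and of the inverse of its derivative are bounded in terms of $\lambda$ and $\sup l$ only.
\end{theorem}

For compact $S$, both $P_\lambda$ and $Q_\lambda$ equal the polytope of Theorem \ref{old} (Remark \ref{compact}). In that case Theorem \ref{coord} adds bounds which do not depend on the surface or on the triangulation.

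The most optimistic extension of Theorem \ref{old} would say that $\Psi_\lambda$ maps the set of all complete metrics injectively onto a convex set. Both halves of this statement are false.

\begin{theorem}\label{sharp}
Let $\lambda\in\R$. For suitable infinite triangulations there exist

(1) two complete metrics such that the average of their invariants is not the invariant of any metric;

(2) a continuum of admissible metrics with the same invariant;

(3) if $\lambda\geq0$, an incomplete metric whose invariant lies in $P_\lambda$.
\end{theorem}

By (1), no system of linear inequalities describes the image of all metrics, or of all complete metrics, in general. We do not give a nonlinear description of these sets. By (2), the uniqueness in Theorem \ref{coord} does not extend from $P_\lambda$ to $Q_\lambda$. By (3), the distinction between $\lambda<0$ and $\lambda\ge0$ in Theorem \ref{coord}(2) is necessary.

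The proof of Theorem \ref{old} uses a convex energy and invariance of domain, and neither applies here. We use a maximum principle and a path lifting argument instead. For $\lambda=0$ the diagonal dominance behind this maximum principle appears in Luo \cite[Corollary 2.2]{boundary}, and Luo's tangent law lets us use it for all $\lambda$. The idea of following a path of long edges in Lemma \ref{degenerate} is taken from \cite{rigidity,guo}.

Section 2 contains estimates for one hexagon, and section 3 treats degenerations along edge paths. Theorems \ref{coord}, \ref{main} and \ref{sharp} are proved in sections 4, 5 and 6.

\section{Estimates for a hyperbolic hexagon}

In this section $\{i,j,k\}=\{1,2,3\}$. We write $c_i=\cosh(l_i/2)$, $s_i=\sinh(l_i/2)$ and $x_i=\log s_i$, and later $c(e),s(e)$ for an edge $e$. We use the cosine law
$$\cosh l_i=\frac{\cosh\theta_i+\cosh\theta_j\cosh\theta_k}{\sinh\theta_j\sinh\theta_k}$$
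and the same law with $l$ and $\theta$ exchanged. Every triple $(r_1,r_2,r_3)$ with positive pairwise sums comes from a unique hexagon.

\begin{lemma}\label{formulas}
The number $\rho=\tanh(l_i/2)\cosh r_i$ does not depend on $i$, and
\begin{align}
s_i^2&=\frac{\cosh r_j\cosh r_k}{\sinh\theta_j\sinh\theta_k},\label{s}\\
\sinh r_i&=\frac{c_j^2+c_k^2-c_i^2}{2c_jc_ks_i}.\label{r}
\end{align}
Moreover $l_i\ge l_j$ if and only if $r_i\le r_j$, that is, if and only if $\theta_i\ge\theta_j$.
\end{lemma}

\begin{proof}
Let $\sigma=r_1+r_2+r_3$. Subtracting $1$ from the cosine law gives \eqref{s}, and adding $1$ gives $c_i^2=\cosh r_i\cosh\sigma/(\sinh\theta_j\sinh\theta_k)$. Dividing, we get Luo's tangent law $\rho^2=\cosh r_1\cosh r_2\cosh r_3/\cosh\sigma$. Put $\kappa=\cosh\sigma\prod_i(\cosh r_i/\sinh\theta_i)$. The two formulas give
$$c_i^2=\kappa(\tanh r_j+\tanh r_k),\qquad c_jc_ks_i=\kappa/\cosh r_i.$$
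This proves \eqref{r} and the last statement.
\end{proof}

\begin{lemma}\label{est}
(1) $r_i>-\log s_i$ and $\sinh\theta_j>1/\sinh l_i$.

(2) If $r_i\le0$, then $c_i^2\ge c_j^2+c_k^2$. If $l_j\ge l_k$, then $c_j\ge s_i\sinh r_i$. If $l_i\to\infty$ while $l_j,l_k$ stay bounded, then $r_i\to-\infty$.

(3) Suppose the $j$-th side is a longest side and $c_i\ge2$. Then the A-arc joining the $i$-th and $j$-th sides has length $\theta_k\le2/c_i$. If also $r_i\ge1$, then $\theta_k\le3/\cosh l_i$.
\end{lemma}

\begin{proof}
(1) By \eqref{r}, $\sinh r_i>(2-c_i^2)/(2s_i)=\sinh(-\log s_i)$. The cosine law gives $\cosh\theta_j>\coth l_i$, which is the second inequality.

(2) All three statements are read off from \eqref{r}.

(3) Since $\theta_j$ is the largest of the three, the cosine law gives
$$\cosh l_i\le\coth\theta_j\coth(\theta_k/2)\le\coth^2(\theta_k/2).$$
As $\cosh l_i\ge 7c_i^2/4$, we get $\tanh(\theta_k/2)\le0.76/c_i\le 0.38$, and so $\theta_k\le2/c_i$. Since $r_k\ge r_j$, we have $r_k>0$. Thus $r_i\ge1$ implies $\theta_j>1$. Then $\tanh(\theta_k/2)\le\coth(1)/\cosh l_i\leq 0.19$, which gives the second bound.
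\end{proof}

\begin{lemma}\label{odd}
Let $G$ be an odd function with continuous positive derivative, and let $K\ge0$. There is $\kappa>0$ such that if $a,b\ge-K$ and $\theta=a+b>0$, then $G(a)+G(b)\ge\kappa\min(\theta,1)$. If moreover $\theta\le1$, then $G(a)+G(b)\le\theta/\kappa$.
\end{lemma}

\begin{proof}
Assume $a\le b$. If $a>1/2$, then $\theta>1$ and the sum exceeds $2G(1/2)$. Otherwise the sum is $\int_{-a}^{\theta-a}G'$, and $[-a,\min(\theta,1)-a]\subset[-1/2,K+1]$.
\end{proof}

\begin{lemma}\label{bounded}
Consider hexagons with $l_1,l_2,l_3\le L$. The following hold with constants depending only on $L$.

(1) The function $r_i+x_i$ is bounded, and so is each of its partial derivatives in $(x_1,x_2,x_3)$. The number $\rho$ is bounded above and away from $0$.

(2) We have $-2\,dx=J\,dr$, where $J$ is a matrix with positive bounded entries, and $J_{ij}+J_{ik}\le\gamma J_{ii}$ for a constant $\gamma<1$.
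\end{lemma}

\begin{proof}
(1) By \eqref{r},
$$e^{r_i+x_i}=N+\sqrt{N^2+s_i^2},\qquad N=\frac{c_j^2+c_k^2-c_i^2}{2c_jc_k}.$$
We have $N>0$ where $s_i=0$. So this is a smooth positive function of $(s_1^2,s_2^2,s_3^2)$ on the closed cube $[0,\sinh^2(L/2)]^3$. The bounds follow, since $\partial/\partial x_i=2s_i^2\,\partial/\partial(s_i^2)$. For $\rho$, use $2c_i\rho=e^{r_i+x_i}+s_i^2e^{-r_i-x_i}$.

(2) Differentiating the logarithm of \eqref{s} gives
$$-2\,dx_i=(\coth\theta_j+\coth\theta_k)\,dr_i+(\coth\theta_k-\tanh r_j)\,dr_j+(\coth\theta_j-\tanh r_k)\,dr_k.$$
By Lemma \ref{est}(1), the A-arcs have lengths bounded away from $0$ and the r-coordinates are bounded below. So the entries are positive and bounded. Finally $J_{ii}-J_{ij}-J_{ik}=\tanh r_j+\tanh r_k$ is bounded away from $0$, by Lemma \ref{odd} with $G=\tanh$.
\end{proof}

\section{Degenerations along edge paths}

Given a metric and an edge path, let $a_i$ and $b_i$ be the r-coordinates of $e_i$ in $H_i$ and in $H_{i-1}$ respectively. From now on $\theta_i=a_i+b_{i+1}$ is the length of the A-arc passed in $H_i$, and $\mu_i=F(a_i)+F(b_{i+1})$ is its $\lambda$-length. Then
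\begin{equation}\label{sum}
\sum_{i=1}^n\psi_\lambda(e_i)=F(b_1)+F(a_n)+\sum_{i=1}^{n-1}\mu_i .
\end{equation}
If $\lambda<0$, then $F'\le1$ and hence $\mu_i\le\theta_i$.

\begin{lemma}\label{complete}
A metric is complete if, for each edge ray in the universal cover, the distance from $H_0$ to $e_n$ tends to $\infty$. This holds if $\sum\theta_i=\infty$ for each edge ray. In particular, upper-bounded metrics are complete.
\end{lemma}

\begin{proof}
The hexagons of the universal cover form a trivalent tree, and those meeting a given ball form a subtree. If this subtree were infinite, it would contain an edge ray all of whose edges meet the ball. So every ball is covered by finitely many hexagons, and the metric is complete. For the second statement, note that the edges of a ray are separating and that the distance from $e_i$ to $e_{i+1}$ is $\theta_i$. The third statement follows from Lemma \ref{est}(1).
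\end{proof}

\begin{lemma}\label{below}
Let $\lambda\ge0$ and $R>0$. There is $K=K(\lambda,R)$ with the following property. If a metric is complete and $\sum\psi_\lambda(e_i)\ge-2F(R)$ for every edge path, then all its r-coordinates are at least $-K$.
\end{lemma}

\begin{proof}
Choose $A>2$ with $F(A)\ge F(2)+2F(R)+1$, and let $\Lambda=F'(A)\geq1$. Choose $K$ with $F(K)\ge F(A)+2F(R)$ and $e^K\ge3\Lambda$.

Suppose a side of a hexagon $H_0$ has r-coordinate $b_1<-K$, and let $e_1$ be its edge. Then $c(e_1)>3\Lambda$ by Lemma \ref{est}(1). Also $a_1\ge A$, because $\psi_\lambda(e_1)\ge-2F(R)$. Continue to an edge ray by always leaving a hexagon through the longer of the two available sides.

We claim that $a_i\ge2$ for all $i$. Assume this for $a_1,\dots,a_i$. For $j\le i$, Lemma \ref{est}(2) gives inductively
$$c(e_{j+1})\ge s(e_j)\sinh2\ge3c(e_j).$$
So $e_{j+1}$ is a longest side of $H_j$, and Lemma \ref{est}(3) gives
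\begin{equation}\label{thin}
\theta_j\le2/c(e_j),\qquad\theta_j\le3/\cosh l(e_j).
\end{equation}
Hence $\sum_{j\le i}\theta_j\le3/c(e_1)\le1/\Lambda$. Next,
$$F(a_{j+1})=\psi_\lambda(e_{j+1})+F(a_j-\theta_j)\ge\psi_\lambda(e_{j+1})+F(\min(a_j,A))-\Lambda\theta_j.$$
Let $m\le i$ be the last index with $a_m\ge A$. Summing from $j=m$ to $j=i$ gives $F(a_{i+1})\ge F(A)-2F(R)-1\ge F(2)$. This proves the claim.

Now pick $p_1\in e_1$. Given $p_i\in e_i$, let $t_i$ be its distance along $e_i$ to the A-arc passed in $H_i$, and put $d_i=l(e_i)-t_i$. Let $p_{i+1}\in e_{i+1}$ be the point at distance $t_i$ from the same A-arc. The hexagon is convex, so comparison with an equidistant curve and \eqref{thin} give
$$\operatorname{dist}(p_i,p_{i+1})\le\theta_i\cosh t_i\le6e^{-d_i}.$$
The point $p_i$ cuts $e_i$ into parts of lengths $t_i$ and $d_i$. The point $p_{i+1}$ cuts $e_{i+1}$ into parts of lengths $t_i$ and at least $d_i+2$, since $c(e_{i+1})\ge3c(e_i)$. Thus the positive quantity $e^{-t_i}+e^{-d_i}$ drops by at least $(1-e^{-2})e^{-d_i}$ at the $i$-th step. So $\sum e^{-d_i}<\infty$, and $(p_i)$ is a Cauchy sequence. The edges $e_i$ have different lengths and are therefore distinct, so $(p_i)$ leaves every compact set. This contradicts completeness.
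\end{proof}

\begin{lemma}\label{degenerate}
Let $l^{(m)}$ be metrics on $(S,T)$ with invariants $z^{(m)}$, and suppose $l^{(m)}(e)\to\infty$ for some edge $e$. If $\lambda\ge0$, assume that all their r-coordinates are at least $-K$. After passing to a subsequence, one of the following holds.

(1) $\lambda<0$, and $\sum_{i=1}^nz^{(m)}(e_i)\to-2M$ for some edge path.

(2) There are an edge ray and $B<\infty$ with $\limsup_m\sum_{i=1}^nz^{(m)}(e_i)\le B$ for all $n$.
\end{lemma}

\begin{proof}
By a diagonal argument we may assume that the length of each edge converges in $[0,\infty]$, and that in each hexagon the order of the three side lengths is eventually constant. Call an edge \emph{long} if its length tends to $\infty$. Extend $e$ to an edge path in both directions as follows. After entering a hexagon, leave by the longer of the other two sides if it is long, and stop otherwise.

In a hexagon which the path passes through, one of the two sides used is a longest side. So $\theta_i\to0$ by Lemma \ref{est}(3). Then $\mu_i\to0$, by $\mu_i\le\theta_i$ if $\lambda<0$ and by Lemma \ref{odd} if $\lambda\ge0$. In a hexagon where the path stops, the r-coordinate of the side of entry tends to $-\infty$ by Lemma \ref{est}(2).

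Let $\lambda<0$. If the path stops in both directions, then \eqref{sum} gives (1). Otherwise the path contains an edge ray, and \eqref{sum} gives (2) with $B=2M$.

Let $\lambda\ge0$. Then the path never stops. We have $a_n=\theta_n-b_{n+1}\le K+o(1)$, and likewise $b_1\le K+o(1)$. So (2) holds with $B=2F(K)$.
\end{proof}

\section{Proof of Theorem \ref{coord}}

\begin{lemma}\label{apriori}
There is $L=L(\lambda,\varepsilon,R)$ such that $\sup l\le L$ whenever the invariant of $l$ satisfies \eqref{unif} and either $l$ is complete or $\lambda<0$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such metrics, on possibly different surfaces, each with a marked edge whose length tends to $\infty$. If $\lambda\ge0$, their r-coordinates have a common lower bound by Lemma \ref{below}. Lift the metrics to the universal covers. The covers are all isomorphic as triangulated surfaces with a marked edge, and \eqref{unif} holds on them. Now apply Lemma \ref{degenerate}. Its first alternative contradicts $-2F(R)>-2M$. Its second alternative contradicts \eqref{unif} for large $n$.
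\end{proof}

\begin{proof}[Proof of Theorem \ref{coord}]
First we check that the invariant of an upper-bounded metric lies in $P_\lambda$. Condition 1 is clear. By Lemmas \ref{est}(1) and \ref{odd}, there are $K,\mu>0$ such that all r-coordinates are at least $-K$ and all A-arcs have $\lambda$-length at least $\mu$. By \eqref{sum}, the inequality \eqref{unif} holds with $R=K+1$ and $\varepsilon=\min(\mu,2F(K+1)-2F(K))$.

Fix $x_0$ bounded above. Put
$$X=x_0+\ell^\infty(E),\qquad Y=-x_0+\ell^\infty(E),\qquad\Omega=\{y\in Y:2F(y)\in P_\lambda\},$$
and let $\Phi$ be the map $x\mapsto y$. Every point of $X$ is an upper-bounded metric. We prove (3) in four steps.

\emph{Step 1: $\Phi$ is a smooth map from $X$ to $\Omega$.} The number $y(e)$ lies between the two r-coordinates $r,r'$ of $e$. So $x+y$ is bounded by Lemma \ref{bounded}(1), and $\Phi(X)\subset\Omega$. We have $\partial y/\partial r=F'(r)/(2F'(y))$ and $(\log F')'=\lambda\tanh$. By induction, each partial derivative of $y$ in $(r,r')$ is bounded when $|r-r'|$ is bounded. Together with Lemma \ref{bounded}(1), this shows that $y(e)$ is a function of at most five coordinates of $x$ whose derivatives of each order are bounded in terms of $\lambda$ and $\sup l$. Hence $\Phi$ is smooth, with the asserted bound on $D\Phi$.

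\emph{Step 2: $D\Phi$ is invertible, with inverse bounded in terms of $\lambda$ and $\sup l$.} Let $\dot x$ be a variation of $x$, and let $\dot r,\dot y$ be the induced variations. For a side $\alpha$ of a hexagon $H$, lying on the edge $e$, put
$$q_\alpha=\rho_H^\lambda\,\dot r_\alpha=\tanh^\lambda(l(e)/2)\,F'(r_\alpha)\,\dot r_\alpha.$$
The two expressions agree by Lemma \ref{formulas}. Let $\bar\alpha$ be the side glued to $\alpha$. Differentiating $F(r_\alpha)+F(r_{\bar\alpha})=2F(y(e))$ gives
\begin{equation}\label{lin1}
q_\alpha+q_{\bar\alpha}=\eta(e),\qquad\text{where}\quad\eta=2\bigl(\tanh(l/2)\cosh y\bigr)^\lambda\,\dot y.
\end{equation}
Since $x+y$ is bounded, the factor $\tanh(l/2)\cosh y$ is bounded above and away from $0$, just as $\rho$ is.

Let $D$ be the block diagonal operator on bounded functions of the sides which has the block $\rho_H^{-\lambda}J_H$ for each hexagon $H$. The blocks are invertible by Lemma \ref{bounded}(2). A function $q$ therefore comes from some $\dot x$ if and only if
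\begin{equation}\label{lin2}
(Dq)_\alpha=(Dq)_{\bar\alpha}\quad\text{for all }\alpha,
\end{equation}
and then $\dot x(e)=-(Dq)_\alpha/2$. Write $(Dq)_\alpha=d_\alpha q_\alpha+(Oq)_\alpha$, where $d_\alpha>0$ is the diagonal entry. The equations \eqref{lin1} and \eqref{lin2} together are equivalent to
\begin{equation}\label{fix}
q_\alpha=\frac{d_{\bar\alpha}\,\eta(e)+(Oq)_{\bar\alpha}-(Oq)_\alpha}{d_\alpha+d_{\bar\alpha}}\quad\text{for all }\alpha.
\end{equation}
Indeed, adding the equations \eqref{fix} for $\alpha$ and $\bar\alpha$ gives \eqref{lin1}, and in the presence of \eqref{lin1} the equations \eqref{lin2} and \eqref{fix} are the same. By Lemma \ref{bounded}(2), $|(Oq)_\alpha|\le\gamma d_\alpha\|q\|_\infty$. So the right side of \eqref{fix} is a contraction in $q$. There is exactly one bounded solution, and $\|q\|_\infty\le\|\eta\|_\infty/(1-\gamma)$. Since $D$ is bounded, Step 2 follows.

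\emph{Step 3: $\Omega$ is open and contractible.} Let $z=2F(y)$ satisfy \eqref{unif}. We claim that all points of a ball around $y$ satisfy \eqref{unif} with the constants $\varepsilon/2$ and $R$. For $\lambda\le0$ this is clear, as $F'\le1$.

Let $\lambda>0$ and put $Z=\varepsilon+2F(R)$. Then $\min(z,Z)$ also satisfies \eqref{unif}. To see this, remove from an edge path the $k$ terms with $z(e_i)>Z$. At most $k+1$ edge paths remain, so the sum of $\min(z,Z)$ is at least
$$\varepsilon(n-k)-2(k+1)F(R)+kZ=\varepsilon n-2F(R).$$
Also $y>-R$, by the case $n=1$ of \eqref{unif}. By uniform continuity of $F$ on compact intervals, there is $\delta>0$ with $2F(y-\delta)\ge\min(z,Z)-\varepsilon/2$ on all edges. This proves the claim.

Fix $y^*\in\Omega$. As $P_\lambda$ is convex, $y_t=F^{-1}((1-t)F(y)+tF(y^*))$ stays in $\Omega$ for $0\le t\le1$. It lies between $y$ and $y^*$, and the ratio of two values of $F'$ on such an interval is at most $\exp(|\lambda|\,\|y-y^*\|_\infty)$. So $y_t$ is continuous in $(t,y)$, and $\Omega$ is contractible.

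\emph{Step 4: $\Phi$ is a diffeomorphism onto $\Omega$.} This is Hadamard's path lifting argument. By Step 2, $\Phi$ is a local diffeomorphism. Let $U$ be a ball as in Step 3. By Lemmas \ref{complete} and \ref{apriori}, $\sup l$ is bounded on $\Phi^{-1}(U)$. By Step 2, so is $\|D\Phi^{-1}\|$. A lift of a segment in $U$ with velocity $v$ solves $x'=D\Phi(x)^{-1}v$, and hence has bounded speed. Since $X$ is complete, the lift exists over the whole segment. It is unique and depends continuously on $v$.

Lifting the radii of $U$ from each point over its center gives continuous sections of $\Phi$ over $U$. Their images are open and disjoint, and they cover $\Phi^{-1}(U)$. Thus $\Phi:X\to\Omega$ is a covering map. Since $X$ is connected and $\Omega$ is contractible, $\Phi$ is bijective. This proves (3).

To prove (1), let $z\in P_\lambda$ and $y=F^{-1}(z/2)$. Since $y>-R$, we may apply (3) with $x_0=-y$. It gives exactly one metric in $x_0+\ell^\infty(E)$ with invariant $z$. Any upper-bounded metric with invariant $z$ has $x+y$ bounded, so it lies in this class. Finally, (2) follows from (1) and Lemmas \ref{complete} and \ref{apriori}.
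\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{ray}
Suppose $F(r)$ is bounded below over all sides. For any edge ray, $\sum\psi_\lambda(e_i)=+\infty$ if and only if $\sum\mu_i=\infty$. In that case $\sum\theta_i=\infty$.
\end{lemma}

\begin{proof}
Let $F(r)\ge-B$. If $\sum\mu_i=\infty$, then the sums \eqref{sum} tend to $+\infty$. If $\sum\mu_i<\infty$, then they are bounded above, since $F(a_n)=\mu_n-F(b_{n+1})\le\mu_n+B$. Finally, $\sum\theta_i<\infty$ implies $\sum\mu_i<\infty$, by $\mu_i\le\theta_i$ if $\lambda<0$ and by Lemma \ref{odd} if $\lambda\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The invariant of an admissible metric clearly satisfies condition 1. It satisfies condition 2 by \eqref{sum} and condition 3 by Lemma \ref{ray}. The metric is complete by Lemmas \ref{ray} and \ref{complete}.

Conversely, suppose a metric has its invariant in $Q_\lambda$, and either it is complete or $\lambda<0$. Then $F(r)$ is bounded below, by Lemma \ref{below} in the case $\lambda\ge0$. So the metric is admissible by Lemma \ref{ray}.

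It remains to realize a given $z\in Q_\lambda$. For $m\ge2$ put
$$z^{(m)}=\begin{cases}z+1/m,&\lambda\ge0,\\ (1-1/m)z+M/m,&\lambda<0.\end{cases}$$
By conditions 1 and 2, $z^{(m)}\in P_\lambda$. Indeed, for $\lambda\ge0$ it satisfies \eqref{unif} with $\varepsilon=1/m$ and an $R$ independent of $m$. For $\lambda<0$ it satisfies \eqref{unif} with $\varepsilon=M/m$ and $F(R)=(1-1/m)M$. Theorem \ref{coord} gives complete metrics $l^{(m)}$ with invariants $z^{(m)}$. If $\lambda\ge0$, their r-coordinates have a common lower bound by Lemma \ref{below}. Pass to a subsequence so that $l^{(m)}(e)$ converges to some $l(e)\in[0,\infty]$ for every edge $e$.

Case 1: $l(e)=0$ for some $e$. By Lemma \ref{est}(1), both r-coordinates of $e$ tend to $\infty$. So $z^{(m)}(e)\to2M$, which contradicts condition 1.

Case 2: $l(e)=\infty$ for some $e$. Apply Lemma \ref{degenerate}. Its first alternative contradicts condition 2, and its second contradicts condition 3.

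Hence $l$ is a metric, and $\Psi_\lambda(l)=z$ by continuity. For this metric $F(r)$ is bounded below, so it is admissible by Lemma \ref{ray}.
\end{proof}

\begin{remark}\label{compact}
Let $S$ be compact. Every metric is then upper-bounded and admissible, so $P_\lambda=Q_\lambda$. A point of $Q_\lambda$ satisfies the inequalities of Theorem \ref{old}, because an edge cycle can be repeated to form an edge ray.

For the converse, suppose an edge path crosses some edge twice in the same direction. A closest pair of such crossings bounds a fundamental edge cycle, and deleting this cycle leaves an edge path. So any edge path with $n$ edges reduces to a fundamental one after deleting at least $n/(2|E|)-1$ fundamental cycles. There are finitely many fundamental paths and cycles, so the inequalities of Theorem \ref{old} imply conditions 2 and 3. Thus Theorems \ref{main} and \ref{coord} contain Theorem \ref{old}.
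\end{remark}

\section{Proof of Theorem \ref{sharp}}

A \emph{loop hexagon} is a hexagon with two of its sides glued to each other. These form its \emph{loop edge}, and its third side is its \emph{stem}. Its r-coordinates have the form $(r,\beta,\beta)$, and by \eqref{s} its stem satisfies
\begin{equation}\label{stem}
s=\cosh\beta/\sinh(r+\beta).
\end{equation}
The first two examples are built on a \emph{chain} of hexagons $H_1,H_2,\dots$, in which $H_n$ has sides $e_n,e_{n+1},f_n$. We use the notation $a_n,b_n,\theta_n,\mu_n$ of section 3 for the edge ray $e_1,e_2,\dots$.

\begin{proof}[Proof of (1)]
Glue the chain so that the A-arcs passed in $H_{n-1}$ and in $H_n$ meet $e_n$ at opposite ends. Attach a loop hexagon to each $f_n$. Attach a loop hexagon $H_0$, with loop edge $e_0$, to $e_1$. Define the linear functions
$$Z_n(z)=\tfrac12z(e_0)+z(e_1)+\dots+z(e_n).$$
For any metric, let $\mu_0$ be the $\lambda$-length of an A-arc of $H_0$ joining $e_0$ and $e_1$. By \eqref{sum},
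\begin{equation}\label{Z}
Z_n(\psi_\lambda)=F(a_n)+\mu_0+\dots+\mu_{n-1}>F(a_n).
\end{equation}
So no invariant has $Z_n\le0$ for all $n$. Otherwise all $a_n$ would be negative, and Lemma \ref{est}(2) would give $c(e_n)^2\ge c(e_{n+1})^2+1$ for all $n$, which is impossible.

Fix a large $N\ge100$. We define two metrics. In the first, the edges $e_n$ with $n$ odd are \emph{low} and those with $n\ge2$ even are \emph{high}. In the second, the roles are exchanged. Put $c(e_n)=N+n$ for a low edge and $c(e_n)=100(N+n)$ for a high edge.

In $H_n$ we require the low side to have r-coordinate $\alpha$, where $\alpha=1$ if that side is $e_n$ and $\alpha=2$ if it is $e_{n+1}$. Let $v$ and $p$ be the values of $c$ on the low and high sides, so that $99v\le p\le101v$. By \eqref{r}, the requirement says that $w=c(f_n)$ solves
$$w^2-2p\sqrt{v^2-1}\,\sinh(\alpha)\,w+p^2-v^2=0.$$
The left side is positive at $w=1$ and negative at $w=100$. We take the root between these values. Give each loop hexagon the metric with $\beta=1$ and the required stem length, using \eqref{stem}.

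The high side of $H_n$ is its longest side, so $\theta_n\le3/(N+n)^2$ by Lemma \ref{est}(3). The r-coordinates of $e_n$ and $e_{n+1}$ in $H_n$ lie in $[-2,2]$. By \eqref{stem}, $\mu_0=O(1/N)$. Hence $\sum_{i\ge0}\mu_i=O(1/N)$. For each $n$ we have $a_n=1$ in one metric and $a_n=\theta_n-2$ in the other. If $z,z'$ are the two invariants, then \eqref{Z} gives, uniformly in $n$,
$$Z_n(z+z')=F(1)-F(2)+O(1/N).$$
This is negative for large $N$. So $(z+z')/2$ is not the invariant of any metric.

It remains to show that the two metrics are complete. The edges $f_n$ have bounded lengths. So an edge ray which crosses them infinitely often passes A-arcs of infinite total length, by Lemma \ref{est}(1). The same holds for a ray which eventually stays in one loop hexagon. Every other ray eventually runs out along the chain.

Let $e_n$ be a low edge with $n\geq2$. A point of $e_n$ has distance $t\ge l(e_n)/2$ from one of the two A-arcs passed next to $e_n$. Let $\theta$ be the length of that arc. In the universal cover, the distance $d$ from the point to the corresponding edge $e_{n\pm1}$ satisfies
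$$\sinh d\ge\sinh\theta\cosh t>\frac{\cosh(l(e_n)/2)}{\sinh l(e_n)}>\frac1{2(N+n)}.$$
Thus the distances from $e_{n-1}$ to $e_{n+1}$, summed over the low edges, diverge. Lemma \ref{complete} applies.
\end{proof}

\begin{proof}[Proof of (2)]
Let $D_0$ be a loop hexagon. Form $D_{d+1}$ by gluing the stems of two copies of $D_d$ to two sides of a new hexagon. The third side of this hexagon is the stem of $D_{d+1}$.

Put $h=10$. For $t\in[h-1,h+1]$ we define a metric on $D_d$. We write $w_d$ for the value of $c$ on its stem and $-t_d$ for the r-coordinate of its stem. Give $D_0$ the r-coordinates $(-t,h+2,h+2)$. Then $t_0=t$, and $w_0>100$ by \eqref{stem}. Given the metric on $D_d$, put
$$w_{d+1}=2w_d\sqrt{w_d^2-1}\,\sinh t_d.$$
By \eqref{r}, the other two sides of the new hexagon have r-coordinate $t_d$. So $\psi_\lambda=0$ on the two new edges. As long as $t_d\ge1$, we have $w_{d+1}\ge2w_d$, and Lemma \ref{est}(3) gives $0<t_d-t_{d+1}\le2/w_d$. By induction, $t-1/2<t_d\le t$ and $w_d\ge2^d$ for all $d$.

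Thus $\psi_\lambda$ is independent of $t$ on all glued edges of $D_d$. The numbers $t_d$ and $w_d$ are continuous in $t$, and $t_d$ takes every value in $[h-1/2,h+1/2]$.

We will attach $D_{d_0}$ to $e_1$ and $D_{d_n}$ to $f_n$, for suitable $d_0,d_1,\dots$, and solve
\begin{equation}\label{target}
\psi_\lambda(e_1)=0,\qquad\psi_\lambda(e_{n+1})=2F(h),\qquad\psi_\lambda(f_n)=-2F(h)\qquad(n\ge1).
\end{equation}
Let $\delta$ be the smaller of the two numbers $|F(h\pm1/2)-F(h)|$. Let $\Lambda$ be the maximum of $F'$ on $[h-1,h+1]$, and put $W=4+4\Lambda/\delta$. Choose $d_0$ with $2^{d_0}\ge2W$. Take \emph{any} $a_1$ with $|F(a_1)-F(h)|\le\delta/2$, and give $D_{d_0}$ a metric with $t_{d_0}=a_1$.

Suppose that $c(e_n)$ and $a_n$ have been determined, that $c(e_n)$ has an upper bound independent of $a_1$, and that
\begin{equation}\label{ind}
c(e_n)\ge2^nW,\qquad|F(a_n)-F(h)|\le(1-2^{-n})\delta.
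\end{equation}
In particular $|a_n-h|\le1/2$. For $t\in[h-1,h+1]$, put $c(f_n)=w=w_{d_n}(t)$. By \eqref{r}, the side $e_n$ has r-coordinate $a_n$ in $H_n$ exactly when $u=c(e_{n+1})$ solves
$$u^2-2w\,s(e_n)\sinh(a_n)\,u+w^2-c(e_n)^2=0.$$
If $w>c(e_n)$, the left side is positive at $u=0$ and negative at $u=w$. We take the root between these values. It is continuous in $t$, and it is at least $(w^2-c(e_n)^2)/(2w\,s(e_n)\sinh a_n)$. So we can choose $d_n$, independently of $a_1$, such that $w>c(e_n)$ and $u\ge2^{n+1}W$ for all $t$. Also $u<\max_tw_{d_n}(t)$, a bound independent of $a_1$.

Now $f_n$ is the longest side of $H_n$. Let $\theta'$ and $\theta''$ be the lengths of the A-arcs joining it to $e_n$ and to $e_{n+1}$. By Lemma \ref{est}(3), both are at most $2^{1-n}/W$. The r-coordinate of $f_n$ in $H_n$ is $\theta'-a_n$, and $b_{n+1}=a_n-\theta'+\theta''$. By \eqref{ind} and the choice of $W$, both $F(a_n-\theta')$ and $F(b_{n+1})$ are within $(1-2^{-n-1})\delta$ of $F(h)$.

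The equation for $f_n$ in \eqref{target} reads
$$\bigl(F(t_{d_n})-F(h)\bigr)+\bigl(F(a_n-\theta')-F(h)\bigr)=0.$$
As $t$ varies, the first term takes both values $\pm\delta$, while the second has absolute value less than $\delta$. So there is a solution $t$, and we fix one. Define $a_{n+1}$ by $F(a_{n+1})=2F(h)-F(b_{n+1})$. Then \eqref{ind} holds for $n+1$, and the induction is complete.

We obtain one metric for each choice of $a_1$, all on the same surface and with the same invariant. All r-coordinates are at least $-h-1$. An edge ray either passes through loop hexagons infinitely often or eventually runs out along the chain. In both cases it passes infinitely many A-arcs of length at least $1$. By Lemma \ref{odd} the metrics are admissible.
\end{proof}

\begin{proof}[Proof of (3)]
Let $S$ be simply connected. Give each hexagon a level $n\in\mathbf Z$, one upper side and two lower sides, so that each lower side at level $n$ is glued to an upper side at level $n-1$. At levels $n\le0$ give all sides length $1$, so that all r-coordinates there equal one positive number.

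For $n\ge1$, choose inductively the length of the upper side at level $n$ so that its r-coordinate is $-F^{-1}(n)$. This is possible by \eqref{r}, since $M=\infty$. The two lower sides then have r-coordinates greater than $F^{-1}(n)$. So $\psi_\lambda>1$ on the edges between levels $n-1$ and $n$. Hence $\inf\psi_\lambda>0$, and the invariant lies in $P_\lambda$. By Lemma \ref{est}(2), $c^2$ at least doubles at each positive level. So the metric is not upper-bounded, and by Theorem \ref{coord}(2) it is incomplete.
\end{proof}

\end{document}
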